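\documentclass{article}
\def\Ref#1{(\ref{#1})}
\usepackage{amsmath}
\usepackage{cite}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\noindent{\large \bf Exact correlation length of the models solvable
through the empty interval method}

\vskip 2 cm

\begin{abstract}
\noindent The nearest-neighbor reaction-diffusion models with a closed
equation for the probability of one empty interval form a
seven-parameter family. Here their correlations at arbitrary distance
are studied, with no free-fermion condition. In the presence of hopping
and particle creation, the stationary connected probability of two
empty intervals is shown to be generated by a compact transfer
operator. This operator is expressed through one-interval propagators,
and its whole spectrum is found in terms of zeros of Bessel functions.
When the rates satisfy two inequalities, the exact large-distance decay
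is obtained for any two finite empty sets. For coalescence with hopping
rate $D$ and input rate $R$, the correlation length obeys
$\cosh[1/(2\xi)]=j_\nu/\nu$, where $\nu=4D/R$ and $j_\nu$ is the first
positive zero of $J_\nu$. In the absence of creation, the large-time
form of all local correlation functions is derived. In the continuum
limit, the correlation length is given by the first zero of the Airy
function.
\end{abstract}
\begin{center} {\bf PACS numbers:} 05.40.-a, 02.50.Ga, 05.70.Ln
\end{center}
\end{titlepage}
\newpage

\section{Introduction}
A stationary state that violates detailed balance comes with no known
Gibbs weight, and hence with no ready transfer matrix. Even in one
dimension, its correlation length can seldom be calculated, unless the
system reduces to free fermions or the state has a matrix-product form.

One of the main exact tools for reaction-diffusion systems is the empty
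interval method (EIM) \cite{DA,BDA,ABD}. It rests on a closed equation
for the probability $E_n$ that a block of $n$ sites is empty.
Alimohammadi, Khorrami and Aghamohammadi \cite{AKA} determined the
nearest-neighbor models for which this equation closes. These form a
seven-parameter family, which also appears in the work of Peschel,
Rittenberg and Schultze \cite{PRS}. In \cite{AKA} the equation was
solved, and its large-time behavior studied, for the four-parameter
subfamily in which no particle is created on an empty pair of sites.
With creation, it is solved by Bessel functions on the lattice
\cite{PRS,MB,AMA} and by Airy functions on the continuum
\cite{Racz,DA,AK}. Longer interactions and several species are treated
in \cite{KAA,AAK}.

These results concern one interval. They give the density and the
correlation of adjacent sites, but not the correlation of two sites
farther apart. The probabilities of several empty intervals obey a
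closed hierarchy \cite{Doering,PRS}, which has been solved by Pfaffians
in the free-fermion cases \cite{HKP,bA,TZ,GTZ}; see \cite{Sn,PTZ} for
recent work in this direction. Coalescence with particle input was left
as an open challenge in \cite{bA}. In \cite{MB} the two-point function
beyond adjacent sites was obtained only by a truncation. The Pfaffian
solution of \cite{GTZ} needs a relation between the hopping and
branching rates, and does not cover the input of single particles.

This article passes from one interval to several, for the whole family.
The main result is the exact correlation length of the stationary state
with creation, eqs.\ \Ref{root} and \Ref{main}. It includes coalescence
and annihilation with input, for which it takes the form \Ref{input}.
To my knowledge this length has not been obtained before. The result
has two limitations. The amplitude of the decay is given by an operator
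formula rather than in closed form. Also, while the transfer operator
and its spectrum are found for all rates, the leading amplitude is
proved to be nonzero only under the inequalities \Ref{pos}. The
transfer operator is an infinite-dimensional version of the
first-passage matrix of the matrix-geometric method \cite{Neuts}, and
section 4 uses the standard idea of a dual process on finite sets
\cite{Lig}.

The paper is arranged in the following way. Section 2 contains the
hierarchy, two estimates, and the uniqueness of the stationary state.
In section 3, the transfer operator is constructed and its spectrum is
found. Section 4 gives the correlation length. In section 5, the
large-time analysis of \cite{AKA} is extended from $E_n$ to all local
observables. Section 6 deals with the continuum limit.

\section{Models solvable through the empty interval method: arbitrary
empty sets}
The lattice is infinite, and each site is empty ($\circ$) or occupied
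($\bullet$). The reactions allowed by the closure conditions of
\cite{AKA}, with their rates, are
\begin{align}\label{rates}
\bullet\circ&\to\begin{cases}\bullet\bullet,&r_1\\
\circ\bullet,&r_2\end{cases}&
\circ\bullet&\to\begin{cases}\bullet\circ,&r_3\\
\bullet\bullet,&r_4\end{cases}\nonumber\\
\bullet\bullet&\to\begin{cases}\bullet\circ,&r_3\\
\circ\bullet,&r_2\end{cases}&
\circ\circ&\to\begin{cases}\bullet\circ,&c_1\\
\circ\bullet,&c_2\\ \bullet\bullet,&c_3.\end{cases}
\end{align}
Put
\begin{align}\label{par}
c&:=c_1+c_2+c_3,& d&:=r_2+r_3,\nonumber\\
u_{\rm L}&:=r_1+r_2-c_2-c_3,& u_{\rm R}&:=r_3+r_4-c_1-c_3,\nonumber\\
u&:=u_{\rm L}+u_{\rm R},& \bar u&:=|u_{\rm L}|+|u_{\rm R}|,\nonumber\\
\sigma&:=r_1+r_4+2d,& \sigma_n&:=\sigma+c(n-1).
\end{align}
It is assumed throughout that $d>0$. Unless stated otherwise, $c>0$ as
well, so that
\begin{equation}
\sigma_n=c(\nu_0+n),\qquad \nu_0:={\sigma\over c}-1>-1.
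\end{equation}

Let $e_k$ be 1 if the site $k$ is empty, and 0 otherwise. The generator
${\cal L}$ of the bond $(1,2)$ acts as
\begin{align}
{\cal L}\,e_2&=r_3-(r_1+r_2+r_3)\,e_2+u_{\rm L}\,e_1e_2,\nonumber\\
{\cal L}\,e_1&=r_2-(r_2+r_3+r_4)\,e_1+u_{\rm R}\,e_1e_2,\nonumber\\
{\cal L}\,e_1e_2&=-c\,e_1e_2.
\end{align}
For a finite set $A$ of $|A|$ sites, let
$E(A):=\langle\prod_{k\in A}e_k\rangle$, with $E(\emptyset)=1$. These
numbers determine the state, and every local observable is a finite
linear combination of such products. The maximal intervals $[k,l]$ of
$A$ will be called its components. Summing over the bonds gives the
hierarchy
\begin{align}\label{hier}
{{\rm d}E(A)\over{\rm d}t}=\sum_{[k,l]}\big[\,&r_3E(A\setminus\{k\})
+r_2E(A\setminus\{l\})+u_{\rm L}E(A\cup\{k-1\})\nonumber\\
&+u_{\rm R}E(A\cup\{l+1\})-\sigma_{l-k+1}E(A)\,\big].
\end{align}
No set on the right-hand side has more components than $A$.

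Two estimates are needed. For the first, take a bounded
time-independent solution of \Ref{hier}. Let $S_k$ be the supremum of
$|E(A)|$ over the sets with at most $N$ components and at least $k$
sites. The coefficient of $-E(A)$ in \Ref{hier} is at least
$|A|\min(\sigma,c)$, and the moduli of the other coefficients add up to
at most $N(d+\bar u)$. Hence $S_k\leq C_NS_{k-1}/k$ with a constant
$C_N$, and on these sets
\begin{equation}\label{fact}
|E(A)|\leq S_0\,C_N^{|A|}/|A|!\,.
\end{equation}

The second estimate is that there exists $\theta\in(0,1]$ with
\begin{equation}\label{eta}
\eta:=\max\left({\bar u\theta\over\sigma},\
{d/\theta+\bar u\theta\over\sigma+c}\right)<1.
\end{equation}
If $u_{\rm L},u_{\rm R}\geq0$, one can take $\theta=1$, because
\begin{equation}\label{kill}
\sigma_n-d-u=cn+c_3.
\end{equation}
For general signs put $U:=\sigma-d\geq d$. One has
$|u_{\rm L}|\leq\max(r_1+r_2,\,c-r_1-r_2)$, and similarly for
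$u_{\rm R}$. Therefore $\bar u\leq\max(U+c,\,2c-U)$. If $c\geq\sigma$,
this gives $\bar u<2c$. Then $\theta=d/c$ works, since
$\bar u\theta<2d\leq\sigma$ and $d/\theta=c$. If $c<\sigma$, note that
\begin{equation}
(\sigma+c)^2=(d+U+c)^2>4d(U+c),\qquad
(\sigma+c)^2\geq8dc>4d(2c-U).
\end{equation}
Then $\theta=2d/(\sigma+c)$ works, since
$\bar u\theta<d/\theta=(\sigma+c)/2<\sigma$.

Now let $F$ be the difference of two bounded time-independent solutions
with $E(\emptyset)=1$. Suppose that $F$ vanishes on the sets with fewer
than $N$ components, as it does for $N=1$. The supremum of
$\theta^{-|A|}|F(A)|$ over the sets with $N$ components is finite, by
\Ref{fact}. In \Ref{hier}, the removal of a one-site component
contributes nothing. So \Ref{eta} bounds this supremum by $\eta$ times
itself, and it is zero. A stationary state exists, since the process is
a Feller process on a compact space \cite{Lig}. Thus {\it eq.\
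\Ref{hier} has exactly one bounded time-independent solution with
$E(\emptyset)=1$. The stationary state is unique, and hence
translationally invariant.}

The one-interval problem \cite{PRS,MB,AMA} will be needed with complex
coefficients. Define
\begin{equation}\label{H}
[H(p,q)f](n):=\sigma_nf(n)-p\,f(n-1)-q\,f(n+1),\qquad n\geq1,
\end{equation}
and the entire function
\begin{equation}
{\cal J}_\nu(y):=\sum_{k=0}^\infty{(-y)^k\over k!\,\Gamma(\nu+k+1)}
=y^{-\nu/2}J_\nu(2\sqrt y).
\end{equation}
It satisfies ${\cal J}_{\nu-1}+y{\cal J}_{\nu+1}=\nu{\cal J}_\nu$. So
the recursion $H(p,q)f=c(\nu_0-\nu)f$ has, for $p\neq0$, the nonzero
and factorially decaying solution
\begin{equation}\label{phi}
f(n)=(p/c)^n{\cal J}_{\nu+n}(pq/c^2),\qquad n\geq0.
\end{equation}
Every bounded solution is a multiple of this one. Indeed, a bounded
solution vanishing at a sufficiently large $n$ vanishes beyond it,
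where the diagonal term dominates, and below it, since $p\neq0$. In
particular, the stationary one-interval probability is
\begin{equation}\label{En}
E_n=\left({d\over c}\right)^n
{{\cal J}_{\nu_0+n}(du/c^2)\over{\cal J}_{\nu_0}(du/c^2)}.
\end{equation}
With the boundary condition $f(0)=0$, $H(p,q)$ is an operator on
$\ell^2$. It is a bounded perturbation of a positive diagonal operator
with compact resolvent, so its spectrum consists of eigenvalues. By
\Ref{phi},
\begin{equation}\label{spec1}
{\rm spec}\,H(p,q)=\{c(\nu_0-\nu):\ {\cal J}_\nu(pq/c^2)=0\}.
\end{equation}
The case $p=0$ follows by transposition, which exchanges $p$ and $q$,
or directly if $q=0$ too.

\section{The two-interval function: general rates}
Take an interval $I$ of $m$ sites and, to its right, an interval $I'$
of $n$ sites, with $x\geq0$ sites between them. In the stationary
state, define
\begin{equation}
G_x(m,n):=E(I\cup I')-E_mE_n.
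\end{equation}
This vanishes for $m=0$ or $n=0$. The connected density-density
correlation at the distance $x+1$ is $G_x(1,1)$. At $x=0$ the two
intervals form a single one, so that
\begin{equation}\label{G0}
G_0(m,n)=E_{m+n}-E_mE_n
\end{equation}
is known from \Ref{En}. For $x\geq1$, eq.\ \Ref{hier} shows that
$E(I\cup I')$ and $E_mE_n$ satisfy the same linear equation. Their
difference therefore obeys
\begin{equation}\label{qbd}
\Sigma\,G_x=W_-G_{x-1}+W_0G_x+W_+G_{x+1},\qquad x\geq1,
\end{equation}
where $\Sigma$ is the multiplication by $\sigma_m+\sigma_n$, and
\begin{align}\label{W}
(W_-f)(m,n)&:=u_{\rm R}f(m+1,n)+u_{\rm L}f(m,n+1),\nonumber\\
(W_+f)(m,n)&:=r_2f(m-1,n)+r_3f(m,n-1),\nonumber\\
(W_0f)(m,n)&:=r_3f(m-1,n)+u_{\rm L}f(m+1,n)\nonumber\\
&\qquad+r_2f(m,n-1)+u_{\rm R}f(m,n+1).
\end{align}
Here $f(0,n)=f(m,0)=0$. The operators $W_\pm$ move the two inner ends
of the intervals, and $W_0$ moves the two outer ends.

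Let $X$ be the space of functions of $m,n\geq1$ for which
$\theta^{-m-n}f(m,n)\to0$ as $m+n\to\infty$, with the norm
$\|f\|:=\sup\theta^{-m-n}|f(m,n)|$. By \Ref{fact}, $G_x$ is a bounded
sequence in $X$. By \Ref{eta},
\begin{equation}\label{contr}
\|\Sigma^{-1}(W_-f_-+W_0f_0+W_+f_+)\|\leq
\eta\max(\|f_-\|,\|f_0\|,\|f_+\|).
\end{equation}
So for any value $f\in X$ prescribed at $x=0$, eq.\ \Ref{qbd} has
exactly one bounded solution, which is obtained by iteration. Denote
its value at $x=1$ by $Tf$. Then $\|T\|\leq\eta$. A shifted solution is
again a solution, so the value at $x$ is $T^xf$. Inserting this in
\Ref{qbd} gives
\begin{equation}
T=\Sigma^{-1}(W_-+W_0T+W_+T^2).
\end{equation}
Since $c>0$, $\Sigma^{-1}$ is compact, and so is $T$.

The two intervals decouple under a transformation in $x$. For any
$z\neq0$, eq.\ \Ref{W} gives
\begin{align}\label{sep}
{\cal H}(z)&:=\Sigma-z^{-1}W_--W_0-zW_+
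=H(p,q)\otimes1+1\otimes H(p',q'),\nonumber\\
p&:=r_3+r_2z,\qquad q:=u_{\rm L}+u_{\rm R}/z,\nonumber\\
p'&:=r_2+r_3z,\qquad q':=u_{\rm R}+u_{\rm L}/z.
\end{align}
For $|z|=1$, $H(p,q)$ and $H(p',q')$ are Fourier components of the
one-interval equation without translational invariance. On this circle
$\Sigma^{-1}{\cal H}(z)$ is invertible, by \Ref{contr}. For integer
$x$, define
\begin{align}\label{Q}
Q_x&:=\oint_{|z|=1}{{\rm d}z\over2\pi iz}\,z^x\,
[\Sigma^{-1}{\cal H}(z)]^{-1}\nonumber\\
&=\oint_{|z|=1}{{\rm d}z\over2\pi iz}\,z^x\int_0^\infty{\rm d}t\,
\big[e^{-tH(p,q)}\otimes e^{-tH(p',q')}\big]\,\Sigma.
\end{align}
The second form holds for each matrix element: expanding in the $W$'s
and integrating over $t$ gives the absolutely convergent Neumann series
of the first form. The $Q_x$ are uniformly bounded, and
\begin{equation}\label{Qeq}
Q_x-\Sigma^{-1}(W_-Q_{x-1}+W_0Q_x+W_+Q_{x+1})=\delta_{x,0}.
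\end{equation}
Uniqueness then gives $Q_x=T^xQ_0$ for $x\geq0$. The same argument on
the half-line $x\leq0$ gives $Q_{-1}=\tilde TQ_0$, with
$\|\tilde T\|\leq\eta$. So \Ref{Qeq} at $x=0$ reads
\begin{equation}
[1-\Sigma^{-1}(W_-\tilde T+W_0+W_+T)]\,Q_0=1.
\end{equation}
The bracket is invertible by \Ref{contr}, and hence so is $Q_0$. {\it
For all rates with $c,d>0$, the stationary two-interval function is
therefore}
\begin{equation}\label{sol}
G_x=T^xG_0=Q_x\,Q_0^{-1}G_0,
\end{equation}
{\it with $G_0$ given by \Ref{G0} and $Q_x$ by \Ref{Q}.}

The same formula describes the evolution from a homogeneous
uncorrelated initial state. There $G_x$ vanishes at $t=0$, so its
Laplace transform, with the variable $s$, obeys \Ref{qbd} with $\sigma$
replaced by $\sigma+s/2$. For $s>2(d+\bar u)$, a bound of the form
\Ref{contr} holds on all bounded functions with $\theta=1$, even if
$c=0$. Thus \Ref{sol} holds for the Laplace transforms, $G_0$ being the
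transform of $E_{m+n}(t)-E_m(t)E_n(t)$.

The spectrum of $T$ can be found without inverting $Q_0$. If $Tf=zf$
with $z\neq0$, then $z^xf$ solves \Ref{qbd}, which means
${\cal H}(z)f=0$. Conversely, a bounded solution of ${\cal H}(z)f=0$
decays factorially, by the argument leading to \Ref{fact}. So it lies
both in $X$ and in $\ell^2$. If $|z|<1$, then $z^xf$ is a bounded
solution of \Ref{qbd}, and $Tf=zf$.

On $\ell^2$, ${\cal H}(z)$ has compact resolvent, so it has a null
vector exactly when its spectrum contains zero. For two generators of
bounded holomorphic semigroups on Hilbert spaces, the spectrum of the
tensor sum is the sum of the spectra (\cite{RS}, section XIII.9). This
applies to \Ref{sep} after a constant is added to each $H$. Finally,
$pq/c^2=y(z)$ and $p'q'/c^2=y(1/z)$, where
\begin{equation}\label{y}
y(z):={1\over c^2}\left(r_3u_{\rm L}+r_2u_{\rm R}+r_2u_{\rm L}\,z
+{r_3u_{\rm R}\over z}\right).
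\end{equation}
Using \Ref{spec1}, one concludes that {\it the nonzero spectrum of $T$
consists precisely of those $z$, $0<|z|<1$, for which there are complex
$\nu$ and $\nu'$ with}
\begin{equation}\label{bessel}
{\cal J}_\nu(y(z))=0,\qquad{\cal J}_{\nu'}(y(1/z))=0,\qquad
\nu+\nu'=2\nu_0.
\end{equation}
As $T$ is compact, only finitely many of these lie outside any circle
$|z|=\varepsilon>0$. If none lies on that circle, then
\begin{equation}\label{exp}
G_x=\sum_{|z|>\varepsilon}z^xP_z(x)+O(\varepsilon^x),
\end{equation}
where the $P_z$ are polynomials with coefficients in $X$. So
\Ref{bessel} supplies every exponent of the large-distance expansion.

If $r_2u_{\rm L}=r_3u_{\rm R}=0$, the system \Ref{bessel} does not
depend on $z$. It has no solution at $z=1$, by \Ref{contr}, and so it
has none at all. In this degenerate case $G_x$ decays faster than any
exponential.

\section{The correlation length}
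It remains to find the leading term of \Ref{exp}, and to show that it
is really present. Assume
\begin{equation}\label{pos}
u_{\rm L}\geq0,\qquad u_{\rm R}\geq0.
\end{equation}
This says that, across a given bond, an empty site is filled at least
as fast when its neighbor is occupied as when the neighbor is empty.
Assume also $r_2u_{\rm L}+r_3u_{\rm R}>0$, which excludes only the
degenerate case above. Take $\theta=1$, so that the dual of $X$ is
$\ell^1$.

For $\nu>-1$, let $j_\nu$ be the first positive zero of $J_\nu$. It
increases continuously and strictly from $0$ to $\infty$, and
$j_\nu>\nu$ (\cite{Wat}, chapter 15). Let $\mu$ be the inverse of the
function $\nu\mapsto j_\nu$, and consider the equation
\begin{equation}\label{root}
\mu\big(2\sqrt{y(z)}\big)+\mu\big(2\sqrt{y(1/z)}\big)=2\nu_0,
\qquad0<z<1.
\end{equation}
The left-hand side tends to infinity as $z\to0$. At $z=1$ it is less
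than $2\nu_0$, since \Ref{kill} gives
$2\sqrt{y(1)}\leq(d+u)/c\leq\nu_0<j_{\nu_0}$. So there is a root $z_*$.
Call the two terms on the left $\nu$ and $\nu'$. They solve
\Ref{bessel}, and the corresponding eigenvector of $T$ is
\begin{equation}\label{psi}
\psi(m,n)=\left({r_3+r_2z_*\over c}\right)^{m}
\left({r_2+r_3z_*\over c}\right)^{n}
{\cal J}_{\nu+m}(y(z_*))\,{\cal J}_{\nu'+n}(y(1/z_*)).
\end{equation}
It is strictly positive, because $j_{\nu+m}>j_\nu$ and
$j_{\nu'+n}>j_{\nu'}$.

Write $\alpha,\beta$ for pairs $(m,n)$. The iteration of \Ref{qbd}
expresses $T_{\alpha\beta}$ as a sum of nonnegative weights, over the
paths that start from $\alpha$ at $x=1$ and first reach $x=0$ at
$\beta$. Suppose $r_3u_{\rm R}>0$. Both intervals can then be shrunk
from the left to one site. After that, the first one can alternately
grow on the right and shrink on the left, until $x=0$. Hence
$T_{\alpha\beta_0}>0$ for all $\alpha$, where $\beta_0=(2,1)$. If
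instead $r_2u_{\rm L}>0$, the mirror image of this path gives the same
with $\beta_0=(1,2)$.

Let $z\neq0$ be any eigenvalue of $T$. By compactness it has a left
eigenvector $\chi\in\ell^1$, and
\begin{equation}\label{tri}
|z|\,|\chi_\beta|\leq\sum_\alpha|\chi_\alpha|\,T_{\alpha\beta}.
\end{equation}
Multiplying by $\psi_\beta$ and summing gives $|z|\leq z_*$. So $z_*$
is the spectral radius of $T$, which also shows that \Ref{root} has
only one root.

If $|z|=z_*$, then \Ref{tri} is an equality for every $\beta$. Equality
at $\beta_0$ forces all nonzero $\chi_\alpha$ to have the same phase.
So one may take $\chi\geq0$, and then $z=z_*$ and $\chi\cdot\psi>0$.
The left eigenspace is one-dimensional, since otherwise it would
contain a nonzero vector with $\chi\cdot\psi=0$. There is no Jordan
block, since $\chi'(T-z_*)=\chi$ would also give $\chi\cdot\psi=0$.
Thus $z_*$ is simple, and the rest of the spectrum lies in a smaller
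disc. For some $\zeta<z_*$,
\begin{equation}\label{asym}
G_x=-K\,z_*^x\,\psi+O(\zeta^x),\qquad
K:=-{\chi\cdot G_0\over\chi\cdot\psi}.
\end{equation}

To find the sign of $K$, use the stationary equation
$\sigma_nE_n=dE_{n-1}+uE_{n+1}$. It shows that all $E_n$ are positive,
and that the ratios $h_n:=E_n/E_{n-1}$ satisfy
\begin{equation}
{d\over h_{n+1}}-{d\over h_n}=c+u\,(h_{n+1}-h_{n+2}).
\end{equation}
If $h_{n+1}\geq h_n$ for some $n$, this forces $h_{n+2}>h_{n+1}$, and
so on. That contradicts \Ref{fact}. So $h_n$ is strictly decreasing,
and $E_{m+n}<E_mE_n$ for all $m,n\geq1$. Every entry of $G_0$ is
therefore negative. It follows that $K>0$, and also that $G_x(m,n)<0$
at every distance.

Next replace the two intervals by arbitrary nonempty finite sets $A$
and $B$, each given up to translation. Place $B$ to the right of $A$,
with $x$ sites between $\max A$ and $\min B$, and put
$G_x(A,B):=E(A\cup B)-E(A)E(B)$. Under \Ref{pos}, eq.\ \Ref{hier} is
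the backward equation of a Markov chain on finite sets. Each component
shrinks with the rates $r_3$ and $r_2$, grows with the rates
$u_{\rm L}$ and $u_{\rm R}$, and kills the chain with the rate
\Ref{kill}, which is at least $c$.

For $x\geq1$, the components of $A\cup B$ are those of $A$ together
with those of $B$. So $G$ satisfies the stationary equation of two
independent copies of the chain. It is bounded, and it vanishes when
either set is empty. The distance $x$ decreases only by unit steps.
Stopping the two copies when it first reaches $x-1$ gives
\begin{equation}\label{That}
G_x=\hat T\,G_{x-1}.
\end{equation}
Here $\hat T(A,B;A',B')$ is the probability that this happens before
either copy is killed or becomes empty, with the shapes $A',B'$ at that
moment. It does not depend on $x$.

The total number $k$ of components of the two copies never increases.
Restrict to $k\leq N$, with $N$ fixed, and use the supremum norm. Then
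$\hat T$ is block triangular with diagonal blocks $\hat T_k$, and
$\hat T_2=T$. A row sum of $\hat T_k^{\,x}$ is the probability of
reducing the distance by $x$ with no killing and no loss of a
component. Until a component is lost, the components move as
independent intervals. If $k\geq3$, at least one of them is present
besides the two facing ones, and it kills with a rate at least $c$.
Therefore
\begin{equation}
\|\hat T_k^{\,x}\|\leq\|(T')^x\|,\qquad k\geq3,
\end{equation}
where $T'$ is the operator $T$ with an extra killing rate $c$, that is,
with $\sigma$ replaced by $\sigma+c/2$.

The calculation of the spectral radius applies unchanged to $T'$. Its
radius $z'$ solves \Ref{root} with $2\nu_0+1$ on the right-hand side.
By continuity, the left-hand side takes the value $2\nu_0$ somewhere in
$(z',1)$. Hence $z'<z_*$.

Let $Y$ be the part of $\hat T$ acting among the pairs with $k\geq3$,
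and $V$ the part leading from these to $k=2$. The spectral radius of
$Y$ is at most $z'$. Mark the restrictions of $G$ to $k\geq3$ and $k=2$
by the superscripts $>$ and $(2)$, and take $\zeta\in(z',z_*)$ in
\Ref{asym}. Then \Ref{That} gives
\begin{align}
G_x^{>}&=Y^xG_0^{>}+\sum_{i=0}^{x-1}Y^iV\,G_{x-1-i}^{(2)}\nonumber\\
&=-K\,z_*^x\sum_{i=0}^\infty z_*^{-i-1}\,Y^iV\psi+O(x\zeta^x).
\end{align}
All terms of the last sum are nonnegative. The first is strictly
positive: one can remove all components except the facing ones, site by
site, and then follow the path to $\beta_0$. This proves the main
result. {\it If $c,d>0$, $u_{\rm L},u_{\rm R}\geq0$ and
$r_2u_{\rm L}+r_3u_{\rm R}>0$, then for all nonempty finite sets $A$
and $B$,}
\begin{equation}\label{main}
G_x(A,B)=-K_{A,B}\;e^{-x/\xi}\,\big[1+O(e^{-\delta x})\big],\qquad
\xi=-{1\over\ln z_*},
\end{equation}
{\it where $K_{A,B}>0$, $\delta>0$, and $z_*$ is the unique root of
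\Ref{root}.} By linearity, the connected correlation of any two local
observables is $O(e^{-x/\xi})$. The density-density correlation attains
this rate, although $E_n$ itself decays factorially.

For a left-right symmetric model, put $r_2=r_3=:r$ and
$u_{\rm L}=u_{\rm R}=:u_0$. Then $y(z)=y(1/z)=ru_0(z+2+z^{-1})/c^2$.
For $u_0>0$, eq.\ \Ref{root} becomes $2\sqrt{y(z_*)}=j_{\nu_0}$, or
\begin{equation}\label{sym}
\cosh{1\over2\xi}={c\,j_{\nu_0}\over4\sqrt{r\,u_0}}.
\end{equation}

The basic example is that of coalescing particles which hop to each
side with the rate $D$, while every empty site is filled with the rate
$R$. Here $r=D$, $r_1=r_4=c_1=c_2=R/2$ and $c_3=0$. So $u_0=D$, $c=R$,
and
\begin{equation}\label{input}
\cosh{1\over2\xi}={j_{\nu_0}\over\nu_0},\qquad\nu_0={4D\over R}.
\end{equation}

Annihilating particles with input \cite{Racz} are covered through the
known equivalence with coalescence \cite{KPWH}. A hop to the right acts
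on the variables $s_k:=2e_k-1$ of that model as
$(s_1,s_2)\to(1,s_1s_2)$, just as it acts on the $e_k$ for coalescence.
The same is true of a hop to the left. An input event reverses the sign
of $s_k$. So $\langle\prod_{k\in A}s_k\rangle$ is a bounded solution of
the coalescence hierarchy with $R$ replaced by $2R$. By the uniqueness
shown in section 2, eq.\ \Ref{input} holds for annihilation with
$\nu_0=2D/R$.

For a symmetric model the spectral radius of $T$ can also be found when
$u_0<0$. Write $y(z)=w^2$. By \Ref{spec1}, both one-interval operators
in \Ref{sep} have the spectrum of $H(cw,cw)$. The Hermitian part of
this operator has the lowest eigenvalue
$c[\nu_0-\mu(2|{\rm Re}\,w|)]$, with $\mu(0):=-1$. So two eigenvalues
can add up to zero only if $2|{\rm Re}\,w|\geq j_{\nu_0}$. On the other
hand,
\begin{equation}
c\,|{\rm Re}\,w|\leq\sqrt{r|u_0|}\;\big(|z|^{-1/2}-|z|^{1/2}\big),
\end{equation}
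and for negative $z$ equality holds, with $w$ real. The spectral radius
is thus attained at the negative eigenvalue $z=-e^{-\kappa}$, where
\begin{equation}
\sinh{\kappa\over2}={c\,j_{\nu_0}\over4\sqrt{r|u_0|}}.
\end{equation}
The corresponding term of \Ref{exp} alternates in sign. Its coefficient
has not been shown to be nonzero, so here $1/\kappa$ is established
only as an upper bound on the decay length of $G_x(m,n)$.

\section{Models without creation: the large-time behavior}
Now let $c=0$ and $b:=(r_1+r_4)/d>0$. These are the models with
branching solved in \cite{AKA}. The condition $r_1r_3=r_2r_4$, under
which the Pfaffian solution of \cite{GTZ} holds, is not imposed. One
has $u=(1+b)d$ and $\sigma=d+u$. Put
\begin{equation}
\theta_0:=(1+b)^{-1/2},\qquad g:=d\sqrt{1+b},\qquad
\gamma:=\sigma-2g>0.
\end{equation}
The uncorrelated state $E(A)=\theta_0^{2|A|}$ is stationary, by
\Ref{hier}. Define $F(A;t):=E(A;t)-\theta_0^{2|A|}$.

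Take a translationally invariant initial state with
$E(A;0)\leq\vartheta^{|A|}$ for some $\vartheta<\theta_0$. Any
uncorrelated state of density above $1-\theta_0$ is of this kind. For
one interval, the solution of \cite{AKA} is
\begin{equation}
F_n(t)={2\over\pi}\,e^{-\gamma t}\sum_{m=1}^\infty\theta_0^{n-m}F_m(0)
\int_0^\pi{\rm d}k\,\sin(nk)\sin(mk)\,e^{-2gt(1-\cos k)}.
\end{equation}
Use $|\sin(nk)\sin(mk)|\leq nmk^2$ and $1-\cos k\geq2k^2/\pi^2$, and
rescale $k$ by $\sqrt t$. It follows that
$(1+t)^{3/2}e^{\gamma t}|F_n(t)|$ is bounded by a constant times
$n\theta_0^n$. Dominated convergence gives
\begin{equation}\label{one}
t^{3/2}e^{\gamma t}F_n(t)\to a\,n\theta_0^n,\qquad
a:={1\over\sqrt{4\pi g^3}}\sum_{m=1}^\infty m\,\theta_0^{-m}F_m(0).
\end{equation}
The power $t^{-3/2}$ is the one known for the density on the continuum
\cite{BDA}. The power $t^{-1}$ in \cite{AKA} assumes a spectral weight
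that is nonzero at $k=0$, which is not so for these initial states.

Let $F^{(N)}$ be the restriction of $F$ to the sets with $N$
components. For $N\geq2$, eq.\ \Ref{hier} has the form
\begin{equation}
{{\rm d}F^{(N)}\over{\rm d}t}=M_NF^{(N)}+V_NF^{(N-1)},
\end{equation}
where $V_N$ and the off-diagonal part of $M_N$ are nonnegative. Choose
$\theta_1\in(\theta_0,1)$ so close to $\theta_0$ that
$\gamma_1:=\sigma-d/\theta_1-u\theta_1$ exceeds $\gamma/2$. In the norm
$\sup\theta_1^{-|A|}|F(A)|$, the operators $M_N$ and $V_N$ are bounded,
$F^{(N)}(0)$ has finite norm, and \Ref{one} converges. Moreover,
$M_N\theta_1^{|A|}\leq-N\gamma_1\theta_1^{|A|}$, so that
$\|e^{tM_N}\|\leq e^{-N\gamma_1t}$. Now
\begin{align}\label{duh}
t^{3/2}e^{\gamma t}F^{(N)}(t)=\;&t^{3/2}e^{t(M_N+\gamma)}F^{(N)}(0)
\nonumber\\
&+\int_0^t{\rm d}s\;e^{s(M_N+\gamma)}\,V_N
\big[t^{3/2}e^{\gamma(t-s)}F^{(N-1)}(t-s)\big].
\end{align}

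Suppose that $t^{3/2}e^{\gamma t}F^{(N-1)}(t)$ converges in norm to
$a\Psi^{(N-1)}$. The bracket in \Ref{duh} then has the same limit at
fixed $s$, and its norm is at most a constant times $(1+s)^{3/2}$.
Since $N\gamma_1>\gamma$, the first term tends to zero, and dominated
convergence applies to the second. So the left-hand side converges to
$a\Psi^{(N)}$, where
\begin{equation}\label{Psi}
\Psi^{(N)}:=\int_0^\infty{\rm d}s\;e^{s(M_N+\gamma)}\,V_N\Psi^{(N-1)},
\qquad\Psi^{(1)}(A):=|A|\,\theta_0^{|A|}.
\end{equation}
Each $\Psi^{(N)}$ is strictly positive, because any set can lose a
component by shrinking. By induction, {\it for every nonempty finite
set $A$,}
\begin{equation}
E(A;t)=(1+b)^{-|A|}+\big[a\,\Psi(A)+o(1)\big]\,t^{-3/2}e^{-\gamma t},
\end{equation}
{\it where $\Psi(A)>0$ is given by \Ref{Psi} and depends only on the
rates.} At this order, the initial state enters all local correlation
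functions through the single number $a$.

\section{The continuum limit}
Restore the creation, and let $\Delta$ be the lattice spacing. From now
on $D$ is a diffusion constant and $R$ an input rate per unit length.
Coalescence with input and with the branching parameter $v\geq0$
\cite{ABD} is obtained as $\Delta\to0$ from
\begin{equation}
r_2=r_3={D\over\Delta^2},\quad
r_1=r_4={v\over2\Delta}+{R\Delta\over2},\quad
c_1=c_2={R\Delta\over2},\quad c_3=0.
\end{equation}
With $\epsilon:=v\Delta/(2D)$, eq.\ \Ref{sym} becomes
\begin{equation}
\cosh{1\over2\xi}={j_{\nu_0}\over\nu_0}\,
{1+\epsilon/2\over\sqrt{1+\epsilon}},\qquad
\nu_0={4D\over R\Delta^3}\left(1+{\epsilon\over2}\right).
\end{equation}
For large order, $j_\nu=\nu+|a_1|(\nu/2)^{1/3}+O(\nu^{-1/3})$, where
$a_1=-2.3381\ldots$ is the first zero of the Airy function ${\rm Ai}$
(\cite{DLMF}, section 10.21). Hence
\begin{equation}
\cosh{1\over2\xi}=1+\left[{|a_1|\over2^{1/3}}
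\left({R\over4D}\right)^{2/3}+{v^2\over32D^2}\right]\Delta^2
+O(\Delta^3).
\end{equation}
So {\it the lattice correlation length in physical units, $\xi\Delta$,
has a limit $\xi_{\rm c}$, given by}
\begin{equation}\label{cont}
{1\over\xi_{\rm c}^2}=|a_1|\left({4R\over D}\right)^{2/3}
+{v^2\over4D^2}.
\end{equation}
The relaxation time $\tau$ of the one-interval equation satisfies
$\tau^{-1}=|a_1|(2DR^2)^{1/3}+v^2/(8D)$ \cite{ABD,AK}. Thus \Ref{cont}
can be written as $\xi_{\rm c}^2=D\tau/2$.

For $v=0$, the stationary density is
$\rho=(R/2D)^{1/3}|{\rm Ai}'(0)|/{\rm Ai}(0)$ \cite{DA}. The
correlation length is then a fixed fraction of the mean distance
between the particles, independent of $D$ and $R$:
\begin{equation}
\rho\,\xi_{\rm c}={|{\rm Ai}'(0)|\over2\,{\rm Ai}(0)\sqrt{|a_1|}}
\approx0.238.
\end{equation}

\end{document}
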